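\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathscr C}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of Lack's theorem on free monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lack gave a formula for the free monoid on a pointed object, valid when the
tensor product preserves reflexive coequalizers and colimits of countable
chains in each variable. We give a short proof of his theorem, formula
included. It rests on one elementary lemma and does not need the finite
limits that he assumed. A two-element example confirms his conjecture that
these free monoids need not be algebraically free.
\end{abstract}

\section{Background}

Rings, operads and properads are all monoids in suitable monoidal categories
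$(\C,\ot,I)$, and the shape of the free ones depends on which colimits
survive tensoring. If countable coproducts do, the free monoid on $X$ is the
sum of the tensor powers of $X$ \cite[Chapter~VII]{CWM}. Constructions under
other hypotheses are due to Dubuc \cite{Dubuc} and Kelly \cite{Kelly}.

The tensor product that defines properads preserves coproducts on neither
side. To handle it, Vallette \cite{Vallette} described free monoids in
abelian monoidal categories where tensoring preserves reflexive coequalizers
and colimits of countable chains. Lack \cite{Lack} then replaced abelianness
by the existence of finite limits and countable colimits. Bare existence of
free monoids can also be drawn from general theorems on free algebras, such
as those of \cite{FioreHur,Forsman}. These do not by themselves give Lack's
formula for the underlying object, which is part of his theorem.

This note proves the whole of that theorem directly, and without finite
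limits. Section~\ref{sect:earlier} says what is borrowed and what is changed,
and Sections~\ref{sect:construction} and~\ref{sect:proof} contain the proof.
Section~\ref{sect:algebraically-free}, on which the proof does not depend,
settles the conjecture at the end of \cite{Lack}.

\subsection*{Notation}

Our hypotheses and conclusions are invariant under monoidal equivalence, so
we take $\C$ to be strict \cite[Section~XI.3]{CWM}. We abbreviate $A\ot B$ to
$AB$, and $1_A\ot u\ot 1_B$ to $AuB$; tensor powers are written $Y^n$, with
$Y^0=I$. A map out of a coproduct is displayed as the row of its components.
A parallel pair is \emph{reflexive} if its two maps have a common section.
The \emph{joint coequalizer} of several parallel pairs with codomain $B$ is
the universal map out of $B$ that coequalizes them all; equivalently, it is
the cointersection of their coequalizers.

\section{The approaches of Dubuc, Vallette and Lack}\label{sect:earlier}

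Dubuc starts from a \emph{pointed object}, that is, an object $Y$ with a map
$y\colon I\to Y$. He takes the colimit of the powers $Y^n$ along all the maps
that insert $y$. If tensoring preserves this colimit, concatenation makes it
the free monoid on $(Y,y)$. The obstacle is that tensoring may destroy even
the coequalizer of $yY,Yy\colon Y\to Y^2$. Vallette and Lack make this pair
reflexive before tensoring it with powers of $Y$. They obtain quotients $Z_n$
of the $Y^n$, and pass to the colimit $Z$ of a chain formed by these.

Lack's proof that $Z$ is the free monoid has four ingredients: a case analysis
giving the maps of the chain; preservation of cointersections, proved by way
of an auxiliary finite limit; a $3$-by-$3$ lemma; and partial multiplications
$Z_mZ_n\to Z_{m+n}$, which must be shown natural in $m$ and $n$.

We keep his $Z$. The case analysis disappears if one inserts $y$ at the end
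of a word. A form of the second ingredient remains, as Lemma~\ref{lemma}, but
its proof now consists of changing a map out of a coproduct one summand at a
time. The third and fourth are not needed: we describe the maps out of $AZB$
once, for all $A$ and $B$, and read off the rest as in Dubuc's argument.

No novelty is claimed for the statement of Lemma~\ref{lemma}, which is a
variant of \cite[Lemma~2]{Lack}; see also \cite[Section~4.3]{Forsman} on
preservation of pushouts of regular epimorphisms. The proof given here is a
non-additive counterpart of a telescoping sum in \cite[Section~2]{Vallette}.
Defining the multiplication one variable at a time also has a precedent in
\cite[Section~3]{Vallette}.

\section{The construction}\label{sect:construction}

Let $\C$ have countable colimits, and fix a pointed object $(Y,y)$. Put
\[
R=Y+Y^2,\qquad f=(yY\ \ 1),\quad g=(Yy\ \ 1)\colon R\to Y^2 .
\]
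By a \emph{relation} we mean a pair of maps $u\colon D\to Y^r$ and
$v\colon D\to Y^s$ of one of the following two types, where $k,l\ge0$:
\begin{align*}
\text{(a)}&\quad D=Y^kRY^l, & u&=Y^kfY^l, & v&=Y^kgY^l;\\
\text{(b)}&\quad D=Y^kY^l,  & u&=1,       & v&=Y^kyY^l.
\end{align*}
Those of type (a) are reflexive pairs, because the second injection of $R$ is
a section of both $f$ and $g$. Directly from the definition,
\begin{equation}\tag{$*$}
\text{if $(u,v)$ is a relation, so are $(Yu,Yv)$ and $(uY,vY)$, of the same type.}
\end{equation}

Let $q_n\colon Y^n\to Z_n$ be the joint coequalizer of the finitely many
relations of type (a) with codomain $Y^n$; thus $q_0$ and $q_1$ are
identities. For any such relation $u,v\colon D\to Y^n$, property $(*)$ gives
\[
q_{n+1}\circ Y^ny\circ u=q_{n+1}\circ uY\circ Dy
=q_{n+1}\circ vY\circ Dy=q_{n+1}\circ Y^ny\circ v .
\]
So there is a unique $j_{n+1}\colon Z_n\to Z_{n+1}$ with
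$j_{n+1}\circ q_n=q_{n+1}\circ Y^ny$. Restricting the relations of type (a)
along the first injection $Y\to R$ shows that $q_{n+1}\circ Y^kyY^{n-k}$ is
unchanged when $k<n$ is replaced by $k+1$. Hence
\begin{equation}\label{eq:j}
j_{n+1}\circ q_n=q_{n+1}\circ Y^kyY^{n-k}\qquad(0\le k\le n),
\end{equation}
and $Z_0\to Z_1\to\cdots$ is exactly the chain of \cite[Section~3]{Lack}. Let
$Z$ be its colimit, with legs $z_n\colon Z_n\to Z$, and put
$e_n=z_n\circ q_n\colon Y^n\to Z$. The definition of $q_n$ and
equation~\eqref{eq:j} give
\begin{equation}\label{eq:e}
e_r\circ u=e_s\circ v\qquad\text{for every relation $(u,v)$.}
\end{equation}

\begin{theorem}\label{theorem}
Let $\C$ be a monoidal category with countable colimits. Suppose that all the
functors $C\ot-$ and $-\ot C$ preserve reflexive coequalizers and colimits of
countable chains, as they do if they preserve sifted colimits. Then $Z$ has a
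monoid structure for which $e_1\colon Y\to Z$ exhibits it as the free monoid
on $(Y,y)$. When $y$ is the injection $I\to I+X$, this is the free monoid on
the object $X$.
\end{theorem}

\section{The proof}\label{sect:proof}

Assume the hypotheses of Theorem~\ref{theorem}. We need one fact about
coequalizers, which is proved in Section~\ref{sect:lemma}.

\begin{lemma}\label{lemma}
If a functor $F\colon\C\to\C$ preserves reflexive coequalizers, then it
preserves the joint coequalizer of any finite family of reflexive pairs with
a common codomain.
\end{lemma}

\subsection{Maps out of $AZB$}

Let $F=A\ot-\ot B$, for any objects $A$ and $B$. Call a family of maps
$x_n\colon F(Y^n)\to M$, $n\ge0$, \emph{$F$-compatible} if
$x_r\circ Fu=x_s\circ Fv$ for every relation $(u,v)$.

\begin{proposition}\label{prop}
The maps $Fe_n$ are jointly epimorphic, and every $F$-compatible family has
the form $x_n=x\circ Fe_n$ for some $x\colon FZ\to M$.
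\end{proposition}

\begin{proof}
By Lemma~\ref{lemma}, $Fq_n$ is the joint coequalizer of the images under $F$
of the relations of type (a) with codomain $Y^n$. By hypothesis, the $Fz_n$
form a colimit cocone. The first claim follows, and the relations of type (a)
give factorizations $x_n=x'_n\circ Fq_n$. Those of type (b) give
\[
x'_{n+1}\circ Fj_{n+1}\circ Fq_n=x_{n+1}\circ F(Y^ny)=x_n=x'_n\circ Fq_n .
\]
Cancelling $Fq_n$, we see that the $x'_n$ form a cocone, which induces $x$.
\end{proof}

Applying the first claim to one factor at a time, we find that the families
$(e_m\ot e_n)$ and $(e_l\ot e_m\ot e_n)$ are jointly epimorphic too.

\subsection{The monoid structure}

Fix $m$. By $(*)$ and \eqref{eq:e}, the maps $e_{m+n}\colon Y^mY^n\to Z$ form
a $(Y^m\ot-)$-compatible family. So there is a map
$\lambda_m\colon Y^mZ\to Z$ with $\lambda_m\circ Y^me_n=e_{m+n}$ for all $n$.
The $\lambda_m$ in turn form a $(-\ot Z)$-compatible family. Indeed, for a
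relation $(u,v)$ with domain $D$, the same two facts give
\[
\lambda_r\circ uZ\circ De_n=e_{r+n}\circ uY^n
=e_{s+n}\circ vY^n=\lambda_s\circ vZ\circ De_n ,
\]
and the $De_n$ are jointly epimorphic. We obtain $\mu\colon ZZ\to Z$ with
$\mu\circ e_mZ=\lambda_m$, and therefore
\begin{equation}\label{eq:mu}
\mu\circ(e_m\ot e_n)=e_{m+n}.
\end{equation}

By \eqref{eq:mu}, the composites of $\mu\circ\mu Z$ and of $\mu\circ Z\mu$
with $e_l\ot e_m\ot e_n$ are both $e_{l+m+n}$, so $\mu$ is associative.
Likewise the composites of $\mu\circ e_0Z$ and of $\mu\circ Ze_0$ with $e_n$
are both $e_n$, so $e_0$ is a unit. The map $e_1$ is pointed, since
$e_1\circ y=e_0$ by \eqref{eq:e}.

\subsection{Freeness}

Let $M$ be a monoid with $n$-ary multiplications $\nu_n\colon M^n\to M$, so
that $\nu_0$ is its unit, and let $\varphi\colon Y\to M$ satisfy
$\varphi\circ y=\nu_0$. Put $\varphi_n=\nu_n\circ\varphi^{\ot n}$. Then
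\begin{equation}\label{eq:phi}
\varphi_{m+n}=\nu_2\circ(\varphi_m\ot\varphi_n).
\end{equation}
We have $\varphi_0=\varphi_1\circ y$. We also have
$\varphi_2\circ f=\varphi_2\circ g$, because the unit laws give
$\varphi_2\circ yY=\varphi=\varphi_2\circ Yy$. Since
\[
\varphi_{k+r+l}\circ Y^kwY^l
=\nu_3\circ\bigl(\varphi_k\ot(\varphi_r\circ w)\ot\varphi_l\bigr)
\]
for any map $w$ into $Y^r$, the family $(\varphi_n)$ respects every relation.
Proposition~\ref{prop}, with $A=B=I$, gives a unique $h\colon Z\to M$ with
$h\circ e_n=\varphi_n$ for all $n$.

In particular $h\circ e_1=\varphi$, and $h$ preserves the unit. By
\eqref{eq:mu} and \eqref{eq:phi}, the maps $h\circ\mu$ and
$\nu_2\circ(h\ot h)$ agree on each $e_m\ot e_n$, so $h$ is a monoid morphism.
Conversely, a monoid morphism $h'$ with $h'\circ e_1=\varphi$ satisfies
$h'\circ e_n=\varphi_n$ for all $n$, by induction from the same two
equations, and so $h'=h$. Thus $Z$ is free on $(Y,y)$. The last sentence of
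the theorem holds because pointed maps $I+X\to M$ correspond to arbitrary
maps $X\to M$.

\subsection{Proof of the lemma}\label{sect:lemma}

Let $q$ be the joint coequalizer of reflexive pairs $u_i,v_i\colon D_i\to B$,
$1\le i\le t$. For $0\le i\le t$ put
\[
w_i=(1\ \ v_1\ \cdots\ v_i\ \ u_{i+1}\ \cdots\ u_t)\colon
B+D_1+\cdots+D_t\to B .
\]
The pair $(w_0,w_t)$ is reflexive and has coequalizer $q$, so $Fq$ is the
coequalizer of $Fw_0$ and $Fw_t$. As $Fq$ coequalizes each pair
$(Fu_i,Fv_i)$, it remains to show that any $x\colon FB\to M$ coequalizing all
these pairs satisfies $x\circ Fw_0=x\circ Fw_t$.

Let $p_i$ be the coequalizer of $u_i$ and $v_i$. It is preserved by $F$, so
$x$ factors through $Fp_i$. Now $w_{i-1}$ and $w_i$ differ only on the summand
$D_i$, where they are $u_i$ and $v_i$. Hence $p_i\circ w_{i-1}=p_i\circ w_i$,
and so $x\circ Fw_{i-1}=x\circ Fw_i$. Chaining these $t$ equations proves the
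lemma, and completes the proof of Theorem~\ref{theorem}. \qed

\section{Algebraically free monoids}\label{sect:algebraically-free}

An \emph{action} of $(Y,y)$ on an object $A$ is a map $\alpha\colon YA\to A$
with $\alpha\circ yA=1$. The monoid $Z$ is \emph{algebraically free}
\cite{Kelly} if restriction along $e_1$ is an isomorphism from the category of
actions of the monoid $Z$ to that of actions of $(Y,y)$. Lack conjectured that
his hypotheses do not force this \cite[Section~6]{Lack}. The following example
shows that he was right.

Let $\C$ be the category of semigroups, possibly empty, with the cartesian
product. It is complete and cocomplete. Its products, reflexive coequalizers
and colimits of chains are formed on underlying sets, so Lack's hypotheses
hold. Let $Y=\{1,\sigma\}$ be the group of order two, pointed by $1$. Being
commutative, $Y$ is a monoid in $\C$ under its own multiplication. If $M$ is a
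monoid in $\C$ and $\varphi\colon Y\to M$ is a pointed homomorphism, the
Eckmann--Hilton calculation
\[
\nu_2(\varphi a,\varphi b)
=\nu_2(\varphi a\cdot\varphi 1,\ \varphi 1\cdot\varphi b)
=\nu_2(\varphi a,\varphi 1)\cdot\nu_2(\varphi 1,\varphi b)
=\varphi a\cdot\varphi b=\varphi(ab)
\]
shows that $\varphi$ is already a monoid morphism. So the identity exhibits
$Y$ as the free monoid on $(Y,y)$.

Now let $A=\{0,c\}$ be the semigroup in which every product is $0$. Define
$\alpha\colon Y\times A\to A$ by $\alpha(1,x)=x$ and $\alpha(\sigma,x)=0$.
This is a homomorphism, since it sends $Y\times\{0\}$ to $0$, and so it is an
action of $(Y,y)$. But
\[
\alpha\bigl(\sigma,\alpha(\sigma,c)\bigr)=0\ne c=\alpha(\sigma^2,c),
\]
so it is not an action of the monoid $Y$. This free monoid is therefore not
algebraically free.

\begin{thebibliography}{9}

\bibitem{Dubuc}
E.~J. Dubuc, Free monoids, \emph{J. Algebra} 29 (1974), 208--228.

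\bibitem{FioreHur}
M.~Fiore and C.-K. Hur, On the construction of free algebras for equational
systems, \emph{Theoret. Comput. Sci.} 410 (2009), 1704--1729.

\bibitem{Forsman}
D.~Forsman, A syntactic approach to Ulmer's bialgebras, arXiv:2607.19587
(2026).

\bibitem{Kelly}
G.~M. Kelly, A unified treatment of transfinite constructions for free
algebras, free monoids, colimits, associated sheaves, and so on,
\emph{Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem{Lack}
S.~Lack, Note on the construction of free monoids,
\emph{Appl. Categ. Structures} 18 (2010), 17--29. Numbering as in
arXiv:0802.1946.

\bibitem{CWM}
S.~Mac~Lane, \emph{Categories for the Working Mathematician}, second edition,
Springer, 1998.

\bibitem{Vallette}
B.~Vallette, Free monoid in monoidal abelian categories,
\emph{Appl. Categ. Structures} 17 (2009), 43--61. Numbering as in
arXiv:math/0411543.

\end{thebibliography}

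\end{document}
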